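\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbb G}}
\def\T{{\cal T}}
\def\O{{\cal O}}
\def\sZ{{\cal Z}}
\def\H{{\rm H}}
\def\EE{{\rm E}}
\def\Pic{{\rm Pic\,}}
\def\Spec{{\rm Spec\,}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\m{{\mathfrak m}}
\def\e{\varepsilon}
\def\ov{\overline}

\title{Del Pezzo surfaces of degree $1$ and $\EE_8$ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

Let $X$ be a del Pezzo surface of degree 1 over an arbitrary field $k$. The base point of the anticanonical pencil is rational, so $X$ has a universal torsor $\T$ with a $k$-point. Write $G$ for the split $k$-group of type $\EE_8$, and $(G/P)_a$ for the cone of highest weight vectors in its Lie algebra $\g$. We prove that every such $\T$ embeds into $(G/P)_a$ over $k$. The embedding is equivariant for the N\'eron--Severi torus of $X$, realised as a maximal torus of $G\times\G_m$, and the root hyperplanes of this torus cut out the 240 geometric lines of $X$. A universal torsor without $k$-points embeds in the same way into a twisted form of $(G/P)_a$. Nothing is assumed about the characteristic or the cardinality of $k$, or about the Galois action on the lines. This is Theorem \ref{main}, which also covers surfaces of degree 2, 3 and 4 with a rational point outside the lines.

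The existence of such embeddings was conjectured by Batyrev. For split surfaces of degree 4, 3 and 2 it is due to Popov \cite{P}, Derenthal \cite{D}, and Serganova and Skorobogatov \cite{SS1}. In degree 1, Serganova and Skorobogatov \cite{SS3} proved it for split surfaces in characteristic 0, and Zhgoon \cite{Z} treated general such surfaces. Our theorem removes both hypotheses of \cite{SS3}. Non-split surfaces of degree at least 2 in characteristic 0 were considered in \cite[Thm. 4.4]{SS2}, where a theorem of Gille and Raghunathan on maximal tori is used to embed some universal torsor; see also \cite{DH}. We do not use that theorem, and we reach the split group for every torsor with a rational point.

We also find the equations. It is shown in \cite[Section 2]{SS2} that the torsor over a split surface of degree $d$, $2\leq d\leq 5$, is open in an intersection of $6-d$ dilatations of the corresponding cone. Theorem \ref{eq} settles the case $d=1$, at the level of ideals. If $X$ is split and $k$ is infinite of characteristic not 2, then the spectrum of the Cox ring of $X$ is the scheme-theoretic intersection of five linear sections of $(G/P)_a$. Four equivariant sections never suffice. We do not know whether the five sections can be chosen over $k$ when $X$ is not split.

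Both results rest on a rigidity property. Over $\ov k$ the embeddings of $\T$ form a family of dimension 29. By contrast, a suitable map $\T^5\to(G/P)_a$ exists and is unique up to the torus (Theorem \ref{rigid}), so it descends to $k$. Placing four of its arguments above the base point gives the embedding. In degree at least 2 and characteristic 0, coordinatewise products of points of the torsor, and the use of uniqueness for descent, go back to \cite[Sections 3, 4]{SS2}; a spinor analogue of these products appears in \cite{SV}. The induction by blowing down is that of \cite{SS1}, and for maps of one argument the correction term $s$ below is that of \cite{SS3}.

Section \ref{one} contains the group theory, in a form valid in all characteristics. In Section \ref{two} we classify equivariant maps from powers of $\T$, including degenerate ones. The degenerate maps are used in Section \ref{three} to compute the equations. In Section \ref{four} Weil reciprocity on anticanonical curves produces linear subspaces of $(G/P)_a$. In Section \ref{five} we carry out the descent, and use these subspaces to show that the twisted group is split.

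\section{The big cell} \label{one}

Let $k$ be a field, with separable and algebraic closures $k_s\subset\ov k$.

For $3\leq r\leq 8$ let $\Lambda$ be the lattice with orthogonal basis $l,e_1,\ldots,e_r$, where $(l.l)=1$ and $(e_i.e_i)=-1$. Put $K=-3l+\sum e_i$. A {\it root} is a class $\alpha$ with $(\alpha.\alpha)=-2$ and $(\alpha.K)=0$. A {\it line} is a class $\mu$ with $(\mu.\mu)=(\mu.K)=-1$, and lines $\mu,\nu$ are {\it disjoint} if $(\mu.\nu)=0$. The Weyl group $W$ is the group of all isometries fixing $K$. The lines form one $W$-orbit and generate $\Lambda$, and the graph joining disjoint lines is connected; see \cite[Ch. 4]{M}.

Let $T$ be the split torus with character group $\Lambda$. Let $\tilde G\supset T$ be the split reductive group with these roots and with coroots $\chi\mapsto-(\chi.\alpha)$. Its derived group $G$ is simply connected, and $\tilde G/G=\G_m$. Put $H=T\cap G$. Let $V$ be the simple $\tilde G$-module whose extremal weights are the lines. For $r\leq7$ it has no other weights. For $r=8$ we have $\tilde G=G\times\G_m$ and $V=\g$, where $\g_\beta$ has weight $-K+\beta$ and the Cartan subalgebra $\h$ has weight $-K$. In all cases $T$ contains the scalars.

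Choose a non-zero vector $v_\mu$ of weight $\mu$ for each line $\mu$. We write $y=\sum y_\mu v_\mu+y_\h$, the last term occurring only for $r=8$. The closed cone $(G/P)_a$ is the union of $0$ and the $\tilde G$-orbit of the $v_\mu$. By the Bruhat decomposition, each of its non-zero points has some $y_\mu\neq0$.

Fix a line $E$ and put $v=v_E$. Let $V_i$ be the sum of the weight spaces with $(\chi.E)=i-1$. Then $V_0=kv$, the weights of $V_1$ are the lines disjoint from $E$, and $\h\subset V_2$. The roots $\alpha$ with $(\alpha.E)>0$ are the $\mu-E$, where $\mu$ is a weight of $V_1$, and, if $r=8$, the root $\theta=-K-E$. Denote their root subgroups by $u_\mu(t)$ and $u_\theta(s)$. They generate a unipotent group $U$ in which $u_\theta$ is central. With suitable parameters,
\begin{equation}\label{act}
u_\mu(t)v=v+tv_\mu,\quad u_\theta(s)v=v+sh_0+s^2v^*,\quad
u_\theta(s)v_\mu=v_\mu+sv_\mu^*.
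\end{equation}
Here $h_0\in\h$ is a coroot, and $v^*\in V_4$, $v_\mu^*\in V_3$ are root vectors; all are non-zero in every characteristic. For $x=\sum x_\mu v_\mu\in V_1$ put
$$u(x,s)=u_\theta(s)\prod u_\mu(x_\mu),$$
with the factors in a fixed order. If $r\leq7$, all terms involving $s$ or $h_0$ are to be omitted.

The $V_1$-component of $u(x,s)v$ is $x$. Its components in $V_2$ and $V_3$ differ from those of $u(x,0)v$ by $sh_0$ and $s\sum x_\mu v_\mu^*$. Hence $(x,s)\mapsto u(x,s)v$ is an isomorphism onto the {\it big cell} $Uv=\{y\in(G/P)_a\,|\,y_E=1\}$.

For $r\geq4$ we use primes for the objects attached to $\Lambda'=E^\perp$. The centraliser of the grading is $\tilde G'\times\G_m$. The group $\tilde G'$ fixes $v$ and acts on $V_1$ as on $V'$, and $t\in\G_m$ acts on $V_i$ by $t^{1-i}$.

\begin{lem}\label{basic}
Let $r\geq4$.

{\rm (i)} The first and the last non-zero graded components of a point of $(G/P)_a$ lie in $(G/P)_a$.

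{\rm (ii)} $(G/P)_a\cap V_1=(G'/P')_a$ as sets.

{\rm (iii)} A point of $(G/P)_a$ with all $y_\mu\neq0$ is determined by the $y_\mu$, and is defined over the field they generate.
\end{lem}
{\em Proof} For (i) take limits under $\G_m$ in $\P(V)$. For (iii) recover $x$ from $V_1$ and then $s$ from $V_3$. In (ii) one inclusion is clear. Let $y\in(G/P)_a\cap V_1$ have $y_\mu=1$, and write $y=u(x,s)v_\mu$ in the big cell of $\mu$. Then $x$ involves only lines disjoint from $E$, so $u(x,0)\in\tilde G'$. Since $y_\h=0$, we get $s=0$. QED

\medskip

Define a parabolic subgroup $Q\subset\tilde G$ as follows. For $r=3$ let $Q=\tilde G$. For $r\geq4$ let $Q$ be the inverse image of $Q'$ under the projection from the stabiliser of $V_0$ to $\tilde G'$. Then $Q$ is a successive extension of ${\rm SL}_2\times{\rm SL}_3$ and copies of $\G_a$ and $\G_m$. Therefore $\H^1(k,Q)=1$.

\begin{lem}\label{flags}
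The set of flags of $k$-subspaces $\Pi_1\subset\ldots\subset\Pi_{r-3}$ contained in $(G/P)_a$, with $\dim\Pi_i=i$, is $\tilde G(k)/Q(k)$.
\end{lem}
{\em Proof} For $r=3$ there is nothing to prove. Otherwise, using $W$ and the big cell, we move $\Pi_1$ to $V_0$. Then $\Pi_{r-3}$ lies in the tangent space $V_0\oplus V_1\oplus kh_0$ at $v$. As $h_0\notin(G/P)_a$, Lemma \ref{basic} (i) gives $\Pi_{r-3}\subset V_0\oplus V_1$. So $\Pi_i=V_0\oplus\Pi'_{i-1}$ for a flag in $(G'/P')_a$. The stabiliser of $V_0$ acts on these flags through $\tilde G'$, and we conclude by induction. QED

\medskip

Let $J$ be a proper ideal of a local $k$-algebra $A$. Put
$$V_J=AV_0\oplus AV_1\oplus JV_2\oplus J^2V_3\oplus J^3V_4\ \subset\ A\otimes V.$$

\begin{lem}\label{local}
Let $r\geq4$. Suppose that $x\in A\otimes V_1$ has an invertible coordinate and reduces to an $A/J$-point of $(G'/P')_a$. If $r\leq7$, then $u(x)v\in V_J$. If $r=8$, the elements $s\in A$ with $u(x,s)v\in V_J$ form one coset of $J^2$.
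\end{lem}
{\em Proof} Let $x_\mu$ be invertible. The big cell of $(G'/P')_a$ at $\mu$ provides $g\in\tilde G'(A)$ with $x\equiv x_\mu gv_\mu$ modulo $J$. This element fixes $v$, preserves $V_J$, and normalises $U$ and $u_\theta$. After conjugating we can thus assume that $x_\nu\in J$ for $\nu\neq\mu$. Reordering the factors adds a constant to $s$, so we can place $u_\theta(s)u_\mu(x_\mu)$ on the right. The other factors and their inverses preserve $V_J$. Finally, by (\ref{act}),
$$u_\theta(s)u_\mu(x_\mu)v=v+x_\mu v_\mu+sh_0+sx_\mu v_\mu^*+s^2v^*,$$
and this belongs to $V_J$ exactly when $s\in J^2$. QED

\section{Maps from powers of the universal torsor} \label{two}

In this section $X$ is a split del Pezzo surface of degree $9-r$, with an isometry $\Lambda\simeq\Pic X$ sending $K$ to $K_X$. We identify lines with exceptional curves. Let $f:\T\to X$ be the universal torsor. The Cox ring of $X$ is $R=k[\T]=\bigoplus R_\chi$, and our sign convention is that the space $R_\chi$ of functions of weight $\chi$ is $\H^0(X,\O(\chi))$. For each line $\mu$ choose a generator $\xi_\mu$ of $R_\mu$.

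For $m\geq0$ let $\sZ_m(X)$ be the set of morphisms $\Phi:\T^m\to(G/P)_a$ such that
$$\Phi(t_1a_1,\ldots,t_ma_m)=t_1\cdots t_m\,\Phi(a_1,\ldots,a_m),\qquad t_j\in T.$$
This is a $T$-invariant closed subset of $\bigoplus_\chi V_\chi\otimes R_\chi^{\otimes m}$, and $\sZ_0(X)=(G/P)_a$. The coordinate $y_\mu$ of $\Phi$ is $c_\mu\prod_j\xi_\mu(a_j)$ for a constant $c_\mu$. If all $c_\mu$ vanish, then $\Phi=0$. We call $\Phi$ {\it non-degenerate} if none of them vanishes.

Let $r\geq4$ and $m\geq1$. Let $X\to X'$ contract $E$ to a point $M$. It is covered by a surjection $\T\to\T'$. Choose $\tilde M\in\T'(k)$ above $M$. Since $M$ lies on no line of $X'$, we have $\xi_\mu(\tilde M)\neq0$ for all lines $\mu$ of $X'$. The $V_1$-component $x$ of $\Phi$ is a function on $\T'^m$, and we put
$$\rho(\Phi)(a_1,\ldots,a_{m-1})=x(a_1,\ldots,a_{m-1},\tilde M).$$
If $f(a_m)\in E$, the $V_0$-component of $\Phi$ vanishes. Hence $\rho(\Phi)\in\sZ_{m-1}(X')$ by Lemma \ref{basic}.

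\begin{prop}\label{rho}
The map $\rho:\{\Phi\in\sZ_m(X)\,|\,c_E=1\}\to\sZ_{m-1}(X')$ is bijective on $k$-points, and is a homeomorphism over $\ov k$.
\end{prop}
{\em Proof} Let $D_j\subset X'^m$ be the locus where the $j$-th point is $M$, and let $J_j$ be its ideal. For $\chi\in\Lambda'$ the space $R_{\chi-iE}$ is $\xi_E^{-i}$ times the space of sections in $R'_\chi$ of order at least $i$ at $M$. So the $V_i$-component of $\Phi$ is $\prod_j\xi_E(a_j)^{1-i}\Phi_i$, where $\Phi_i$ is a function on $\T'^m$ of order at least $i-1$ along each $D_j$. By the action of $\G_m$, the map $\Phi$ takes values in $(G/P)_a$ if and only if $\sum\Phi_i$ does. Thus the elements of $\sZ_m(X)$ with $c_E=1$ correspond to the pairs
$$x=\sum_{(\mu.E)=0}c_\mu\prod_j\xi_\mu(a_j)\,v_\mu,\qquad s\in(R'_{-K'})^{\otimes m}$$
such that, in local trivialisations of $\T'$,
\begin{equation}\label{cond}
u(x,s)v\in V_{J_j}\quad\text{for } j=1,\ldots,m.
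\end{equation}
Each $D_j$ is smooth and irreducible, so (\ref{cond}) can be checked in the local ring $A$ of $X'^m$ at $(M,\ldots,M)$.

An element of $\sZ_{m-1}(X')$ determines the $c_\mu$, and hence $x$. As $x$ is symmetric in its arguments, it maps every $D_j$ to $(G'/P')_a$. If $x\neq0$, it has a coordinate invertible in $A$. For $r\leq7$ bijectivity now follows from Lemma \ref{local}.

Let $r=8$. We must show that exactly one $s$ satisfies (\ref{cond}). The map
\begin{equation}\label{jet}
R'_{-K'}\longrightarrow\O(-K')\otimes\O_M/\m_M^2
\end{equation}
is an isomorphism. Indeed, both sides have dimension 3, and the kernel $R_\theta$ is zero because $-K$ is ample. Hence $(R'_{-K'})^{\otimes m}\simeq A/\sum J_j^2$. Condition (\ref{cond}) determines $s$ modulo each $J_j^2$: this follows from Lemma \ref{local} if $x\neq0$, and from $s^2\in J_j^3$ if $x=0$. So $s$ is unique.

If at most one $c_\mu$ is non-zero, then $s=0$ is a solution. Otherwise $x$ vanishes on $D_j\simeq X'^{m-1}$ only in codimension at least 2. At all other points of $D_j$, Lemma \ref{local} gives a unique local solution of the $j$-th condition modulo $J_j^2$. Since $u(x,s)$ is $T'$-equivariant, these solutions glue to a section of the vector bundle
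$$\big(\O(-K')\otimes\O_M/\m_M^2\big)\otimes\O(-K')^{\boxtimes(m-1)},$$
and this section extends to all of $X'^{m-1}$. By (\ref{jet}) and the K\"unneth formula it comes from some $s_j\in(R'_{-K'})^{\otimes m}$. Then $s_j$ satisfies the $j$-th condition.

It remains to compare the $s_j$. The equations of $(G'/P')_a$, evaluated at $x$, lie in $J=\bigcap J_j$. By Lemma \ref{local} there is an $s_0\in A$ with $u(x,s_0)v\in V_J\subset\bigcap V_{J_j}$. Hence $s_j\equiv s_0$ modulo $J_j^2$. All the $s_j$ therefore have the same image in $A/\sum J_j^2$, and so they are equal.

Finally, give the coordinates of $\Phi_i$ degree $i$. Then $\rho$ is a graded morphism of positively graded affine varieties, and $\rho^{-1}(0)$ is one point. So $\rho$ is finite, and a finite bijection is a homeomorphism. QED

\begin{cor}\label{irr}
For $0\leq m\leq r-3$ the variety $\sZ_m(X)$ is geometrically irreducible, and its general point is non-degenerate. If $m\geq1$, then $\dim\sZ_m(X)=\dim\sZ_{m-1}(X')+1$.
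\end{cor}
{\em Proof} The case $m=0$ is clear. Any line can serve as $E$, so by induction each open set $c_\mu\neq0$ is non-empty and irreducible of the stated dimension. These sets cover $\sZ_m(X)\setminus\{0\}$. If $\mu$ and $\nu$ are disjoint, the span of $v_\mu$ and $v_\nu$ lies in $(G/P)_a$ by (\ref{act}). Hence there is a $\Phi$ with $c_\mu c_\nu\neq0$ and all other constants zero. As the graph of disjoint lines is connected, all our open sets have the same closure. QED

\medskip

For $r=8$ we obtain $\dim\sZ_1(X)=\dim(G'/P')_a+1=29$.

\begin{theo}\label{rigid}
The set of non-degenerate $k$-points of $\sZ_{r-3}(X)$ is non-empty, and $T(k)$ acts on it simply transitively.
\end{theo}
{\em Proof} For $r=3$ the cone $(G/P)_a$ consists of the $2\times3$ matrices of rank at most 1, and has dimension 4. Hence $\dim\sZ_{r-3}(X)=r+1=\dim T$ for all $r$. The lines generate $\Lambda$, so $T$ acts freely on the non-degenerate points. Each of their orbits is therefore open, and there is only one orbit over $\ov k$. If $t$ takes one non-degenerate $k$-point to another, then $\mu(t)\in k^*$ for all lines $\mu$, so $t\in T(k)$.

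Existence over $k$ is clear for $r=3$. For $r\geq4$ take a non-degenerate $\ov k$-point $\Phi$ with $c_E=1$. Then $\rho(\Phi)$ is non-degenerate, so by induction $\rho(t\Phi)=t\rho(\Phi)$ is a $k$-point for some $t\in T'(\ov k)$. By Proposition \ref{rho}, so is $t\Phi$. QED

\medskip

Let $(G/P)_a^{\rm sf}$ be the open set of points that are stable for $H$ and have trivial scheme-theoretic stabiliser in $T$. It is a $T$-torsor over a quasi-projective variety $Y$, see \cite{GIT}.

\begin{prop}\label{emb}
Let $r\geq4$. Every non-degenerate $\varphi\in\sZ_1(X)$ is a closed embedding of $\T$ into $(G/P)_a^{\rm sf}$.
\end{prop}
{\em Proof} We work over $\ov k$. Let $a\in\T$. The lines that occur as weights of $\varphi(a)$ are those not passing through $f(a)$. In particular, of two disjoint lines at least one occurs.

Consider a non-trivial cocharacter of $H$, and choose simple roots on which it is non-negative. Let $E$ be the highest weight of $V$, and let $\alpha$ be the simple root such that $E-\alpha$ is a line. Modulo $K$, the class $E$ is the fundamental weight dual to $\alpha$. It has positive coefficients at all simple roots, and the coefficient at $\alpha$ is $1+1/(9-r)$. So the cocharacter is positive on both of the disjoint lines $E$ and $E-\alpha$. By the Hilbert--Mumford criterion $\varphi(a)$ is stable.

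Let $\mu$ be a line through $f(a)$. Two disjoint lines meet $\mu$ once, as one sees for $\mu=l-e_1-e_2$. One of them, say $\nu$, misses $f(a)$. So do the components of any other reducible member of the conic pencil $|\mu+\nu|$. Thus the weights of $\varphi(a)$ generate $\Lambda$, and the stabiliser is trivial.

We obtain a morphism $X\to Y$, of which $\varphi$ is a base change. Write $X$ as the blow-up of $\P^2$ at $M_1,\ldots,M_r$. The pencils $|l-e_i|$ are spanned by monomials in the $\xi_\mu$, so the morphism $X\to(\P^1)^r$ that they define factors through an open subset of $Y$. This morphism embeds every subscheme of length 2. Indeed, if the subscheme lies in $e_i$, the $i$-th pencil embeds it. Otherwise it embeds into $\P^2$, its span misses some $M_i$, and again the $i$-th pencil embeds it. As $X$ is proper, $X\to Y$ is a closed embedding. QED

\begin{lem}\label{base}
If $r=8$, the base point $O$ of $|-K|$ lies on no line.
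\end{lem}
{\em Proof} Every member of $|-K|$ has degree 1, so it is integral and meets a line in just one point. If a line contained $O$, the member through a second point of it would contradict this. QED

\section{Equations of the Cox ring in degree $1$} \label{three}

In this section $X$ is split of degree 1 and ${\rm char}\,k\neq2$. The ring $R$ is generated by the 240 sections $\xi_\mu$ and a basis of $R_{-K}$ \cite[Thm. 3.2]{BP}. The ideal $I$ of $\Spec R\subset\A^{242}$ is generated by quadrics, by the main theorem of \cite{TVV}. Each $\varphi\in\sZ_1(X)$ extends to a $T$-equivariant linear map $\A^{242}\to\g$. Let $I_\varphi\subset I$ be the ideal of the scheme $\varphi^{-1}((G/P)_a)$. In the lemmas we work over $\ov k$.

Let $L=K^\perp$ be the root lattice, with the positive definite form $(\beta,\gamma)=-(\beta.\gamma)$, and identify $\h$ with $L\otimes k$. We index the lines $\ell_\beta=-K+\beta$ by roots, so that $(\ell_\beta.\ell_\gamma)=1-(\beta,\gamma)$. Fix $o\in\T$ above $O$ and normalise by $\xi_\beta(o)=1$.

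Let the $v_\beta$ form a Chevalley system, and extend the form on $\h$ to the invariant form on $\g$, with $(v_\beta,v_{-\beta})=1$. The identity
$$([y,a],[y,b])=2(y,a)(y,b),\qquad a,b\in\g,$$
holds for a root vector $y$, hence on $(G/P)_a$. Taking $a,b\in\h$ we obtain, for every quadratic form $F$ on $\h$,
\begin{equation}\label{q0}
\sum_{\{\delta,-\delta\}}F(\delta)\,y_\delta y_{-\delta}=-F(y_\h).
\end{equation}
If $\omega$ is a root, $b=v_{-\omega}$, and $a\in\h$ is orthogonal to $\omega$, we obtain
\begin{equation}\label{q1}
\sum_{\{\delta,\omega-\delta\}}\pm(a,\delta)\,y_\delta y_{\omega-\delta}=(a,y_\h)\,y_\omega.
\end{equation}
The sums are over unordered pairs of roots, and the signs do not depend on $a$.

A {\it frame} is an orthonormal basis $\e_1,\ldots,\e_8$ of $L\otimes{\mathbb Q}$ such that all $\pm\e_i\pm\e_j$, $i\neq j$, are roots. The other roots then have the form $\frac12\sum\pm\e_i$. Every vector of square 4 is $2\e_1$ for some frame, and any two orthogonal roots are $\e_1\pm\e_2$ for some frame. For a set $B$ of at least four indices let $\Psi_B$ be the set of roots $\pm\e_i\pm\e_j$ with $i,j\in B$. We write $\Psi$ when $|B|=8$. Let $\sZ(\Psi_B)\subset\sZ_1(X)$ be given by $c_\beta=0$ for $\beta\notin\Psi_B$.

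\begin{lem}\label{sub}
The variety $\sZ(\Psi_B)$ is irreducible, and its general point has $c_\beta\neq0$ for all $\beta\in\Psi_B$.
\end{lem}
{\em Proof} The lines in $\Z K+\Z\Psi_B$ are the $\ell_\beta$ with $\beta\in\Psi_B$. If $E$ and the weights of $x$ lie in this group, then so do the weights of $u(x,s)v$. Say $1,2\in B$ and $E=\ell_{\e_1+\e_2}$. Then $\rho$ identifies $\sZ(\Psi_B)\cap\{c_E=1\}$ with the cone of points of $(G'/P')_a$ supported on the roots $\e_1\pm\e_j$ and $\e_2\pm\e_j$, where $j\in B\setminus\{1,2\}$. By the same remark for $G'$, this cone meets the big cell of each of these roots in an affine space. The graph of disjoint lines is connected on this set of roots, and also on $\Psi_B$. It remains to apply the argument of Corollary \ref{irr} twice. QED

\begin{lem}\label{inj}
For general $\varphi\in\sZ_1(X)$ the linear map $\A^{242}\to\g$ is injective.
\end{lem}
{\em Proof} By Corollary \ref{irr} it is enough to find one $\varphi$ for which the coordinates of $y_\h$ span $R_{-K}$. Put $\pi_\beta=\xi_\beta\xi_{-\beta}$. Let $|B|=4$ and let $\beta,\gamma\in\Psi_B$ be orthogonal. The form $F=(\beta,\cdot)^2-(\gamma,\cdot)^2$ vanishes on all roots of $\Psi_B$ except $\pm\beta,\pm\gamma$. Apply (\ref{q0}) to a general $\varphi\in\sZ(\Psi_B)$. Its value at $o$ gives $c_\beta c_{-\beta}=c_\gamma c_{-\gamma}$, so $\pi_\beta-\pi_\gamma$ is a multiple of $F(y_\h)$.

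Take $B=\{1,2,3,j\}$ for $j=4,5,6$, and $\beta=\e_1+\e_2$. Suppose that in each case the coordinates of $y_\h$ are multiples of one section $\tau_j$. Then $\pi_\beta-\pi_{\e_1-\e_2}$ and $\pi_\beta-\pi_{\e_3+\e_j}$ are multiples of $\tau_j^2$. The first difference is non-zero, so the $\tau_j$ define the same curve $C\in|-K|$. By the second, the three disjoint lines $\ell_{\e_3+\e_j}$ meet $C$ inside $C\cap(\ell_\beta\cup\ell_{-\beta})$. This set has at most two points, a contradiction. QED

\medskip

The quadratic monomials have weights $-2K+\nu$, where $\nu\in L$ and $(\nu,\nu)\leq8$. Write $I(\nu)$ for the part of $I$ of this weight. If $(\nu,\nu)\geq6$, there is only one monomial and $I(\nu)=0$. Call $\nu$ {\it good} if $I(\nu)\subset I_{\varphi_1}+\ldots+I_{\varphi_5}$ for some $\varphi_i\in\sZ_1(X)$.

\begin{lem}\label{n4}
If $(\nu,\nu)=4$, then $\nu$ is good, $\dim I(\nu)=5$, and $\dim\big(I_\varphi\cap I(\nu)\big)\leq1$ for every $\varphi$.
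\end{lem}
{\em Proof} Let $\nu=2\e_1$. The monomials are $y_{\e_1+\e_j}y_{\e_1-\e_j}$ for $2\leq j\leq8$. On $X$ they give the seven reducible members of a conic pencil, so $\dim I(\nu)=5$. On the big cell of $\e_1+\e_j$, six of them are distinct monomials in $x$. The $j$-th is a linear combination of these six, by comparison of weights. Hence on $(G/P)_a$ they satisfy exactly one relation, and it involves all seven. For $4\leq j\leq8$ a general point of $\sZ(\Psi_{\{1,2,3,j\}})$ pulls it back to a relation involving exactly the monomials $2,3,j$. These five relations are independent. QED

\medskip

Now let $\nu$ be $0$ or a root, and let $\Omega$ be the set of unordered pairs of roots $\{\delta,\delta'\}$ with sum $\nu$. Let $p=o$ if $\nu=0$, and let $p\in f^{-1}(\ell_\nu)$ otherwise. The monomials $\xi_\delta\xi_{\delta'}$ do not vanish at $p$. The remaining monomials of weight $-2K+\nu$ vanish at $p$ and are linearly independent in $R$. So, by evaluating each term at $p$, we embed $I(\nu)$ into the hyperplane of $\ov k^{\,\Omega}$ where the coordinates sum to zero.

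A function $\lambda$ on $\Omega$ which is orthogonal to $I_\varphi\cap I(\nu)$ satisfies, by (\ref{q0}) or (\ref{q1}),
\begin{equation}\label{lam}
\sum_\Omega\lambda\,F\,w=0.
\end{equation}
Here $w(\{\delta,\delta'\})$ is a fixed non-zero multiple of $c_\delta c_{\delta'}$, and $F$ stands for $F(\delta)$ or $(a,\delta)$. To prove that $\nu$ is good it suffices to find five maps for which all common solutions of (\ref{lam}) are constant. Constants are always solutions. Hence an equation with exactly two non-zero terms says that the two values of $\lambda$ are equal.

\begin{lem}\label{n2}
Every root $\nu$ is good.
\end{lem}
{\em Proof} Given a root $\alpha$ orthogonal to $\nu$, choose a frame with $\nu=\e_1+\e_2$ and $\alpha=\e_1-\e_2$. The reflection in $\alpha$ exchanges the pairs $p_j^\pm=\{\e_1\pm\e_j,\e_2\mp\e_j\}$, $3\leq j\leq8$, and fixes the rest of $\Omega$. For general $\varphi\in\sZ(\Psi)$, the equations with $a=\e_j$ say that $\lambda$ is invariant under this reflection. If $\varphi$ is specialised to a general point of $\sZ(\Psi_{\{1,2,i,j\}})$, the equation with $a=\alpha+\e_i+\e_j$ becomes $\lambda(p_i^+)=\lambda(p_j^+)$. On invariant functions we can thus impose equality at any two prescribed elements moved by the reflection.

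We can assume that $\ell_\nu=e_8$. Label $\Omega$ by the 2-element subsets of $\{1,\ldots,8\}$: the pair containing the line $l-e_i-e_j$ is $ij$, and the pair containing $e_i$ is $i8$, where $i,j\leq7$. The reflection in $e_i-e_j$ acts as the transposition $(ij)$. Choose the five maps in the varieties $\sZ(\Psi)$ attached to
$$(12),\quad(23),\quad(34),\quad(56),\quad(67).$$
If the maps are general, $\lambda$ is invariant under $S_4\times S_3$, whose orbits are represented by $13,15,18,57,58$. On invariant functions, specialising the maps attached to $(12),(23),(56),(67)$ gives
$$\lambda(13)=\lambda(15),\quad\lambda(25)=\lambda(28),\quad
\lambda(15)=\lambda(57),\quad\lambda(16)=\lambda(68).$$
These equations leave only constants. By Lemma \ref{sub} and semicontinuity of rank, the same holds for general maps. QED

\begin{lem}\label{n0}
The weight $\nu=0$ is good.
\end{lem}
{\em Proof} The set $\Omega$ is the set of 120 non-singular vectors of the split quadratic form $(\beta,\beta)/2$ on $L/2L$. Take a 4-dimensional totally singular subspace, spanned by vectors $\eta_1,\ldots,\eta_5$ with sum zero. Each $\eta_i$ is the common class of the vectors $2\e_a$ of a frame. The corresponding system $\Psi^i$ consists of the roots orthogonal to $\eta_i$ modulo 2. Let $\varphi_i\in\sZ(\Psi^i)$ be general, and write $x_a=(\e_a,\cdot)$. The form $F=x_ax_b$ shows that $w$ and $\lambda$ take equal values at $\e_a+\e_b$ and $\e_a-\e_b$. Thus
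\begin{equation}\label{shift}
\lambda(\beta)=\lambda(\beta+\eta_i)\quad\text{for }\beta\in\Psi^i.
\end{equation}

Put $S(\beta)=\{i\,|\,(\beta,\eta_i)\text{ is odd}\}$. For a root this set has 2 or 4 elements, since the span of the $\eta_i$ is its own orthogonal complement. The elements of $\Omega$ with a given $S$ form a coset of a hyperplane in this span. If $|S|=2$, the hyperplane is spanned by the $\eta_i$ with $i\notin S$. By (\ref{shift}), $\lambda$ then has a single value $\lambda_S$ on the coset.

Consider $i=5$; the other indices are treated symmetrically. The sets $S(\e_a-\e_1)$ are pairwise distinct, so we can use them to label the frame by the eight even subsets of $\{1,2,3,4\}$. Then $S(\e_a\pm\e_b)$ is the symmetric difference $a+b$. The roots of $\Psi^5$ with $|S|=4$ are the $\pm\e_a\pm\e_{\bar a}$, where $\bar a$ is the complement of $a$. The forms $F_a=x_a^2-x_{\bar a}^2$ vanish on them, so the corresponding equations involve only the ten unknowns $\lambda_S$.

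Specialise $\varphi_5$ to a general point of $\sZ(\Psi_B)$, where $B=\{\emptyset,12,13,14\}$. For any ordering $a,b,c,d$ of $B$, the equation for $F_a+F_b-F_c-F_d$ becomes
$$4w(\e_a+\e_b)\lambda_{a+b}=4w(\e_c+\e_d)\lambda_{c+d}.$$
This gives $\lambda_{12}=\lambda_{34}$, $\lambda_{13}=\lambda_{24}$ and $\lambda_{14}=\lambda_{23}$. Doing the same for all $i$, we get $\lambda_S=\lambda_{S'}$ whenever $S\cap S'=\emptyset$. The Petersen graph is connected, so all $\lambda_S$ are equal. By semicontinuity of rank this is also true for general $\varphi_i$.

Subtracting a constant, we can assume that $\lambda$ vanishes where $|S|=2$. Then (\ref{shift}) and the equation for $F=x_a^2$ give $\lambda(\e_a\pm\e_{\bar a})=0$. Every root with $|S|=4$ belongs to one of the $\Psi^i$, so $\lambda=0$. QED

\begin{theo}\label{eq}
Let $X$ be a split del Pezzo surface of degree $1$ over an infinite field $k$ of characteristic not $2$. There are injective $T$-equivariant linear maps $\varphi_1,\ldots,\varphi_5:\A^{242}\to\g$, defined over $k$, such that
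$$\Spec R=\bigcap_{i=1}^5\varphi_i^{-1}\big((G/P)_a\big)$$
as schemes. Any five general points of $\sZ_1(X)$ have this property, and no four equivariant linear maps have it. In particular, the Cox ring of $X$ is a quotient of the coordinate ring of $(G/P)_a$.
\end{theo}
{\em Proof} Injectivity and the finitely many inclusions $I(\nu)\subset\sum I_{\varphi_i}$ are open conditions on the irreducible variety $\sZ_1(X)^5$. By Lemmas \ref{inj}--\ref{n0} each holds somewhere, so all hold on a dense open set. There $I=\sum I_{\varphi_i}$, since $I$ is generated by quadrics. The $k$-points are dense in $(G'/P')_a$, hence in $\sZ_1(X)$ by Proposition \ref{rho}. Four maps do not suffice by Lemma \ref{n4}. QED

\section{Anticanonical curves and linear subspaces} \label{four}

In this section $k$ is algebraically closed of any characteristic, $5\leq r\leq8$, and $m=r-3$. Let $X^\times\subset X$ be the complement of the lines. Fix $O\in X^\times$, taking the base point of $|-K|$ if $r=8$.

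\begin{lem}\label{curve}
A general member of $|-K|$ through $O$ is integral and is smooth at $O$.
\end{lem}
{\em Proof} In degree 1 all members are integral. In degree 2 a non-integral member is a sum of two lines, and so misses $O$. In both cases $(K.K)<4$, so two distinct members through $O$ cannot both be singular there. In degree 3 or 4 the members are hyperplane sections, and the general one through $O$ is smooth at $O$. The projection from $O$ has a 2-dimensional image, so this section is irreducible by Bertini's theorem. It is therefore integral. QED

\medskip

An integral curve $C\in|-K|$ meets each line $\mu$ in a single point $P_\mu$, which is smooth on $C$.

\begin{prop}\label{lin}
Let $\Phi\in\sZ_m(X)$ be non-degenerate. Let $a_1,\ldots,a_m\in\T$ lie above smooth points of $C\cap X^\times$, not necessarily distinct. Put $z=\sum f(a_j)$ and $y=\Phi(a_1,\ldots,a_m)$. There is an injective linear map $\psi$ from the $m$-dimensional space of functions $\H^0(C,\O(z))$ to $V$, with image in $(G/P)_a$, such that $\psi(g)_\mu=g(P_\mu)\,y_\mu$ for all lines $\mu$.
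\end{prop}
{\em Proof} The curve $C$ has arithmetic genus 1 and $m\geq2$. So the space has dimension $m$, and $|z|$ has no base points. For general $g$ the divisor $z+{\rm div}(g)$ is thus $\sum f(b_j)$, where the $b_j$ lie above smooth points of $C\cap X^\times$ other than $O$.

If $\sum n_\mu\mu=0$ in $\Lambda$, then $\prod\xi_\mu^{n_\mu}$ is a rational function on $C$ with divisor $\sum n_\mu P_\mu$. This function and $g$ are units at the singular point of $C$, if there is one. Weil reciprocity on the normalisation of $C$ gives
$$\prod_\mu\Big(\prod_j\frac{\xi_\mu(b_j)}{\xi_\mu(a_j)}\Big)^{n_\mu}
=\prod_\mu g(P_\mu)^{n_\mu}.$$
Hence, after moving $b_1$ by an element of $T$, we have
$$\prod_j\xi_\mu(b_j)=g(P_\mu)\prod_j\xi_\mu(a_j)$$
for all $\mu$. Put $\psi(g)=\Phi(b_1,\ldots,b_m)$. By Lemma \ref{basic} (iii) this is the only point of $(G/P)_a$ with the required coordinates.

For $r=8$ we must check that $\psi(g)_\h$ is linear in $g$. First suppose that $z$ does not contain $O$. The restriction of $R_{-K}$ to $C$ is spanned by one section $\xi_{-K}$, with divisor $O$. So the same argument applies with $-K$ added to the set of lines and $P_{-K}=O$. It gives $\psi(g)_\h=g(O)y_\h$. For arbitrary $z$, fix a general $g_1$ and apply this to $z+{\rm div}(g_1)$. We get $\psi(g)_\h=(g/g_1)(O)\,\psi(g_1)_\h$, which is linear in $g$.

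Thus $\psi$ extends to a linear map, whose image lies in the closed set $(G/P)_a$. If $\psi(g)=0$, then $g$ vanishes at the $r>m$ distinct points $P_{e_i}$, so $g=0$. QED

\section{The main theorem} \label{five}

Now let $X$ be any del Pezzo surface of degree $9-r\leq4$ over any field $k$. It splits over $k_s$ by \cite{Co}. Let $T_X$ be its N\'eron--Severi torus. Recall from \cite{CS} that each $k$-point of $X$ lifts to a $k$-point of exactly one universal torsor, up to isomorphism.

Let $N$ be the normaliser of $T$ in $\tilde G$. A Galois cocycle $n$ with values in $N(k_s)$ defines a twisted group ${}_n\tilde G$ with a maximal torus ${}_nT$. It also defines a representation ${}_nV$ of this group, containing the twisted variety ${}_n(G/P)_a^{\rm sf}$.

\begin{theo}\label{main}
Let $X$ be a del Pezzo surface over a field $k$, either of degree $1$, or of degree $2$, $3$ or $4$ with a $k$-point outside the geometric lines. Let $\T$ be any universal torsor over $X$.

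{\rm (i)} There exist a cocycle $n$, an isomorphism $T_X\simeq{}_nT$, and an equivariant closed embedding $\T\hookrightarrow{}_n(G/P)_a^{\rm sf}$ over $k$. Over $k_s$ the hyperplane $y_\mu=0$ cuts out the inverse image of the line $\mu$, with multiplicity $1$.

{\rm (ii)} If $\T(k)\neq\emptyset$, then $n$ is trivial in $\H^1(k,\tilde G)$. Thus $T_X$ is a maximal torus of the split group $\tilde G$, and $\T$ embeds equivariantly over $k$ into the split cone $(G/P)_a$, with the same properties relative to $T_X$.

A torsor with $\T(k)\neq\emptyset$ exists for every such $X$.
\end{theo}
{\em Proof} Let $O$ be a $k$-point outside the lines. In degree 1 we take the anticanonical base point, using Lemma \ref{base}. Let $\T_0$ be the universal torsor with a $k$-point $o$ above $O$. This proves the last assertion. Put $m=r-3$.

(i) Over $k_s$ the torsors $\T$ and $\T_0$ are isomorphic. Consider the pairs $(\iota,\Phi)$ over $k_s$ of the following kind: $\iota:T_X\to T$ is induced by an isometry $\Lambda\simeq\Pic X_{k_s}$ sending $K$ to $K_X$, and
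$$\Phi:\T\times\T_0^{m-1}\longrightarrow(G/P)_a$$
is non-degenerate and equivariant via $\iota$ in each argument. The group $W$ acts simply transitively on the possible $\iota$. So, by Theorem \ref{rigid}, pairs exist and $N(k_s)$ acts on them simply transitively.

Fix a pair. For $\gamma\in{\rm Gal}(k_s/k)$ there is a unique $n_\gamma\in N(k_s)$ such that $(\iota,\Phi)=n_\gamma\cdot\gamma(\iota,\Phi)$. By uniqueness $n_{\gamma\gamma'}=n_\gamma\,\gamma(n_{\gamma'})$. This cocycle is continuous, as the pair is defined over a finite extension. After twisting by $n$, both $\iota$ and $\Phi$ are defined over $k$. Hence so is
$$\varphi(a)=\Phi(a,o,\ldots,o).$$
Since $O$ lies on no line, each coordinate $y_\mu$ of $\varphi$ is a non-zero multiple of $\xi_\mu$. Proposition \ref{emb} now gives (i).

(ii) Let $F=k(\T)$, and let $a\in\T(F)$ be the generic point. Away from the base locus, the pairs consisting of a point of $X$ and an anticanonical curve through it and $O$ form a projective bundle. The pairs for which the curve is geometrically integral and smooth at both points form an open subset, which is non-empty by Lemma \ref{curve}. Its generic fibre over $X$ has a rational point. We obtain a geometrically integral anticanonical curve $C$ over $F$ on which $f(a)$ and $O$ are smooth points.

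Apply Proposition \ref{lin} over $\ov F$ to $(a,o,\ldots,o)$. The divisor $z=f(a)+(m-1)O$ is defined over $F$, and $y=\varphi(a)$ is an $F$-point of ${}_nV$. Let $g\in\H^0(C,\O(z))$ be defined over $F$ and non-zero at all the $P_\mu$. Such functions span the space, because $F$ is infinite. The points $P_\mu$ are defined over $F_s$, and the twisted Galois action permutes the vectors $y_\mu v_\mu$ in the same way as the Galois group permutes the $P_\mu$. Hence $\sum g(P_\mu)y_\mu v_\mu$ is invariant. By Lemma \ref{basic} (iii), $\psi(g)$ is defined over $F_s$ and is invariant too.

Therefore ${}_n(G/P)_a$ contains an $m$-dimensional linear subspace defined over $F$. Choose a complete flag of $F$-subspaces in it. By Lemma \ref{flags}, applied over $F_s$, this is an $F$-point of the projective variety ${}_n(\tilde G/Q)$. In other words, we have a rational map from $\T$ to this variety. As $\T$ is smooth and has a $k$-point, the Lang--Nishimura lemma gives a $k$-point of ${}_n(\tilde G/Q)$. So the class of $n$ in $\H^1(k,\tilde G)$ comes from $\H^1(k,Q)$, see \cite[I.5.4]{Se}. We saw in Section \ref{one} that this set is trivial. QED

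\medskip

In degree 1 the construction is canonical. Another pair $(\iota,\Phi)$ gives isomorphic twisted objects, and another $o$ changes $\varphi$ by an element of $T_X(k)$. Thus each universal torsor over a del Pezzo surface of degree 1 determines a $k$-form of $\EE_8$, and the torsor can have a rational point only if this form is split.

\end{document}
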